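\documentclass[10pt]{amsproc}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hoch}{HH}
\DeclareMathOperator{\Inn}{Inn}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{sit}[definition]{}

\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}
\title[One Algebra for All Fields]
{A Loop but no Outer Derivations:\\ One Algebra for All Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{The Result}

Let $k$ be a field and $Q$ a finite quiver. A finite dimensional
$k$-algebra $\Lambda$ is said to have {\em ordinary quiver\/} $Q$ if it is
Morita equivalent to $kQ/I$ for an admissible ideal $I$, that is, an ideal
that lies in the square of the arrow ideal and contains all sufficiently
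long paths; see \cite{ARS}. Its first Hochschild cohomology group
$$
\Hoch^{1}(\Lambda)=\Der_{k}(\Lambda,\Lambda)/\Inn(\Lambda)
$$
vanishes precisely when every $k$-derivation has the form
$[z,\ ]\colon y\mapsto zy-yz$.

Partial results such as those in \cite{Hap} once suggested that an algebra
with $\Hoch^{1}(\Lambda)=0$ can have no oriented cycle in its quiver.
R.-O.~Buchweitz and S.~Liu disproved this by the following theorem
\cite[(1.1)]{BL}.

\begin{theorem}[Buchweitz--Liu]
\label{main}
Let $k$ be any field and let $Q$ be the quiver on the vertices $\bf 1,2,3$
whose arrows are $\alpha\colon{\bf 2}\to{\bf 1}$, the loop
$\beta\colon{\bf 2}\to{\bf 2}$, and $\gamma\colon{\bf 3}\to{\bf 2}$. Among
the finite dimensional $k$-algebras with ordinary quiver $Q$ there are some
with $\Hoch^{1}=0$. Every such algebra has infinite global dimension and
infinite representation type.
\end{theorem}

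Their proof uses two constructions. Truncated exponentials serve in
characteristic zero or greater than $7$, while in characteristic $p$ an
analysis of Wronskians leads to an algebra with $\beta^{6p+1}=0$. For the
representation type they combine a dimension estimate with a classification
of Bongartz and Gabriel \cite{BG}. Over an algebraically closed field, this
last assertion also follows from their later theorem that a
representation-finite algebra without outer derivations is simply connected
\cite{BL2}.

We give a short proof that uses none of these results and makes no
distinction between characteristics. The single algebra
\begin{equation}
\label{algebra}
\Lambda_{0}=kQ/\left(\beta^{15},\ \alpha\gamma,\ \alpha\beta\gamma,\
\alpha(\beta^{2}+\beta^{5}+\beta^{7})\gamma\right)
\end{equation}
has only inner derivations, whatever the field. From \cite{BL} we keep the
translation of derivations into first order differential operators, which
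we reprove, and the idea of imposing three relations $\alpha g\gamma=0$ and
testing a few polynomials for linear independence, see
\cite[(3.1), (5.5)]{BL}. The simplification comes from taking $1$ and
$\beta$ for two of the three polynomials $g$, and from truncating so high
that one may compare {\em degrees\/}. The classification is replaced by the
Kronecker quiver and one explicit derivation.

We first describe the algebras with quiver $Q$, then their derivations,
which settles the representation type in (\ref{type}), and finally treat
$\Lambda_{0}$ in (\ref{example}).

\section{The Basic Structure}

Global dimension, representation type and $\Hoch^{1}$ are Morita invariant,
for the last see \cite[(1.5.6)]{Lod}. So let $\Lambda=kQ/I$ with $I$
admissible. Modules are finite dimensional left modules.

\begin{sit}
\label{structure}
Paths are composed from right to left, so that
$\alpha=e_{1}\alpha e_{2}$ and $\gamma=e_{2}\gamma e_{3}$, where $e_{i}$ is
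the idempotent at ${\bf i}$. The component $e_{2}(kQ)e_{2}$ is the
polynomial ring $k[\beta]$, whose constant polynomial $1$ stands for
$e_{2}$, and the Peirce decomposition of the path algebra reads
$$
kQ=ke_{1}\oplus ke_{3}\oplus k[\beta]\oplus\alpha k[\beta]\oplus
k[\beta]\gamma\oplus\alpha k[\beta]\gamma\,.
$$
An ideal is the sum of its Peirce components, and an ideal of $k[\beta]$
that contains a power of $\beta$ is generated by one. Hence
\begin{equation}
\label{ideal}
I=(\beta^{n})\oplus\alpha(\beta^{n'})\oplus(\beta^{n''})\gamma\oplus
\alpha V\gamma\,,
\end{equation}
where the parentheses denote ideals of $k[\beta]$, where $n\ge2$, and where
$V\subseteq k[\beta]$ is a subspace containing all high powers of $\beta$.
In particular, $e_{2}\Lambda e_{2}=k[\beta]/(\beta^{n})$ is commutative and
$e_{1}\Lambda e_{3}\cong k[\beta]/V$.
\end{sit}

The next two lemmas are classical in nature. The first is the argument by
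the Cartan determinant, as in \cite[(2.3)]{BL}, and the second is an easy
instance of a phenomenon that goes back to Jans \cite{Ja}.

\begin{lemma}
\label{gldim}
The global dimension of $\Lambda$ is infinite.
\end{lemma}

\begin{proof}
The indecomposable projective modules $\Lambda e_{1},\Lambda e_{2},
\Lambda e_{3}$ have dimension vectors $(1,0,0)$, $(*,n,0)$ and $(*,*,1)$.
A finite projective resolution of the simple module at $\bf2$ would exhibit
$(0,1,0)$ as an integral linear combination of these, which is impossible
as $n\ge2$.
\end{proof}

\begin{lemma}
\label{Kronecker}
If $\dim_{k}e_{1}\Lambda e_{3}\ge2$, then $\Lambda$ has infinite
representation type.
\end{lemma}

\begin{proof}
For $e=e_{1}+e_{3}$, the algebra $e\Lambda e$ is the path algebra of a
quiver with two vertices and at least two parallel arrows. Given $r\ge1$,
place $k^{r}$ at both vertices, and let one arrow act by the identity, a
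second by a nilpotent Jordan block, and any others by zero. The resulting
$e\Lambda e$-module $N$ has endomorphism ring $k[t]/(t^{r})$, so it is
indecomposable. As $N\cong eX$ for $X=\Lambda e\otimes_{e\Lambda e}N$, some
indecomposable summand $Y$ of $X$ satisfies $eY\cong N$. Then
$\dim_{k}Y\ge2r$, and $r$ was arbitrary.
\end{proof}

\section{The Derivations}

We write $g'$ for the derivative of $g\in k[\beta]$. The following
reduction is the part of \cite[(3.1)]{BL} that we need.

\begin{lemma}
\label{normal form}
After subtraction of an inner derivation, any derivation $D$ of $\Lambda$
satisfies
$$
D(e_{i})=0\,,\quad D(\alpha)=\alpha a\,,\quad D(\beta)=b\,,\quad
D(\gamma)=0
$$
for some $a,b\in k[\beta]$ with $a(0)=0$. Moreover, $ag+bg'\in V$ for every
$g\in V$.
\end{lemma}

\begin{proof}
Put $z=\sum_{i}D(e_{i})e_{i}$. Applying $D$ to $e_{j}e_{i}=\delta_{ij}e_{j}$,
multiplying by $e_{i}$ on the right and summing over $i$ gives
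$D(e_{j})+e_{j}z=ze_{j}$. Subtracting $[z,\ ]$, we may thus assume that $D$
kills the $e_{i}$. It then preserves the Peirce components, so that
$D(\alpha)=\alpha a$, $D(\beta)=b$ and $D(\gamma)=c\gamma$ with
$a,b,c\in k[\beta]$. Subtracting $[c,\ ]$ achieves $D(\gamma)=0$ and replaces
$a$ by $a+c$. Subtracting a scalar multiple of $[e_{1},\ ]$ then achieves
$a(0)=0$. Finally, for $g\in V$ one has
$0=D(\alpha g\gamma)=\alpha(ag+bg')\gamma$ in $\Lambda$, whence
$ag+bg'\in V$.
\end{proof}

\begin{lemma}
\label{Euler}
If $\dim_{k}e_{1}\Lambda e_{3}\le1$, then $\Hoch^{1}(\Lambda)\ne0$.
\end{lemma}

\begin{proof}
We first find $a\in k[\beta]$ such that
\begin{equation}
\label{choice}
(a+i)\beta^{i}\in V\quad\text{for all}\quad i\ge0\,.
\end{equation}
If $V=k[\beta]$, any $a$ will do. Otherwise $V$ is the kernel of a linear
form $\varphi$, and there is a largest $r$ with $\varphi(\beta^{r})\ne0$.
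For $a=\sum_{j=0}^{r}a_{j}\beta^{j}$, condition (\ref{choice}) is automatic
when $i>r$, and for $i\le r$ it says
$$
\sum_{j=0}^{r-i}a_{j}\varphi(\beta^{i+j})=-i\varphi(\beta^{i})\,.
$$
Taking $i=r,r-1,\ldots,0$ in turn, we can solve for
$a_{0},a_{1},\ldots,a_{r}$.

Let $D$ be the derivation of $kQ$ that kills $\gamma$ and the $e_{i}$ and has
$D(\alpha)=\alpha a$ and $D(\beta)=\beta$. As $D(\beta^{i})=i\beta^{i}$, it
preserves the first three summands in (\ref{ideal}). As
$D(\alpha\beta^{i}\gamma)=\alpha(a+i)\beta^{i}\gamma$, it maps all of
$\alpha k[\beta]\gamma$ into the fourth. So $D$ induces a derivation of
$\Lambda$. That derivation is not inner, since $e_{2}D(\beta)e_{2}=\beta\ne0$,
whereas $e_{2}[z,\beta]e_{2}=[e_{2}ze_{2},\beta]=0$ for every $z\in\Lambda$.
\end{proof}

Lemmas (\ref{Kronecker}) and (\ref{Euler}) together give the following.

\begin{corollary}
\label{type}
If $\Hoch^{1}(\Lambda)=0$, then $\Lambda$ has infinite representation
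type.\qed
\end{corollary}

\section{The Example}

Set $f=\beta^{2}+\beta^{5}+\beta^{7}$ and $h=\beta f'-f$, and let
$W\subset k[\beta]$ be the span of $1,\beta,f$. The ideal in (\ref{algebra})
is admissible, with $n=n'=n''=15$ and $V=W+(\beta^{15})$. The only
calculation required is this one.

\begin{lemma}
\label{independent}
Over any field, the polynomials $1,\ \beta,\ f,\ f',\ \beta f',\ \beta h$ are
linearly independent.
\end{lemma}

\begin{proof}
One has
$$
f'=2\beta+5\beta^{4}+7\beta^{6}\,,\quad
\beta f'=2\beta^{2}+5\beta^{5}+7\beta^{7}\,,\quad
\beta h=\beta^{3}+4\beta^{6}+6\beta^{8}\,.
$$
Suppose that $rf+sf'+t\beta f'+u\beta h$ has degree at most $1$, with
$r,s,t,u\in k$. The coefficient of $\beta^{3}$ gives $u=0$. Those of
$\beta^{4},\beta^{6}$ then give $5s=7s=0$, so $s=0$. Those of
$\beta^{2},\beta^{5},\beta^{7}$ give $r+2t=r+5t=r+7t=0$, so $3t=2t=0$ and
$t=r=0$.
\end{proof}

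\begin{proposition}
\label{example}
Over any field, $\Hoch^{1}(\Lambda_{0})=0$.
\end{proposition}

\begin{proof}
Take a derivation in the form (\ref{normal form}), so that the operator
$\Theta(g)=ag+bg'$ maps $W$ into $W+(\beta^{15})$. We show that it is the
zero derivation. The polynomials $a$ and $b$ matter only modulo
$\beta^{15}$. Adjusting first $a$ and then $b$, we may therefore assume that
$\Theta(1)=a$ and $v:=\Theta(\beta)=\beta a+b$ lie in $W$. Since $a(0)=0$,
this means
$$
a=a_{1}\beta+a_{2}f\,,\qquad v=v_{0}+v_{1}\beta+v_{2}f
$$
with coefficients in $k$. Now $\Theta(f)=af+(v-\beta a)f'=vf'-ah$, that is,
\begin{equation}
\label{key}
\Theta(f)=f\cdot\left(v_{2}f'-a_{2}h\right)+
\left(v_{0}f'+v_{1}\beta f'-a_{1}\beta h\right)\,.
\end{equation}
This element of $W+(\beta^{15})$ has degree at most $14$, so it lies in $W$.

Thus $\Theta(f)$ and the second bracket in (\ref{key}) both have degree at
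most $8$. As $\deg f=7$, the first bracket,
$v_{2}f'-a_{2}\beta f'+a_{2}f$, has degree at most $1$, and
Lemma (\ref{independent}) yields $v_{2}=a_{2}=0$. But then the second
bracket equals $\Theta(f)\in W$, and the same lemma yields
$v_{0}=v_{1}=a_{1}=0$. Hence $a=0$ and $b=v-\beta a=0$.
\end{proof}

\noindent{\sc Proof of Theorem} (\ref{main}): Existence is (\ref{example}),
the global dimension is infinite by (\ref{gldim}), and the representation
type is infinite by (\ref{type}).\qed

\section{Concluding Remarks}

\begin{sit}
The algebra $\Lambda_{0}$ has dimension $59$ over every field. By contrast,
the examples of \cite[(5.7)]{BL} grow with the characteristic, and the
smaller ones in \cite[(6.1)]{BL} rest on computer algebra and exclude some
characteristics.

We have not tried to minimize the dimension. The proof of (\ref{example})
applies to any $f$ with $f(0)=0$ that satisfies the conclusion of
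(\ref{independent}), and to any exponent $n>2\deg f$ in place of $15$. So
there are infinitely many examples over each field. In characteristic other
than $3$ one may also take $f=\beta^{3}+\beta^{4}$ and $n=9$.
\end{sit}

\begin{sit}
In characteristic $3$ or $5$ the exponent $n=15$ vanishes in $k$, and a word
on the comparison with \cite{BL} is in order. The dimension formula in
\cite[(3.3)]{BL} then counts one extra outer derivation, with $b(0)\ne0$,
and accordingly \cite[(5.5)]{BL} lists $n\ne0$ in $k$ as necessary for
vanishing. However, the corresponding operator must still preserve $V$, and
the proof of (\ref{example}), which assumes nothing about $b(0)$, shows that
for our $V$ no such operator exists. The extra term in that formula is
therefore only an upper bound for this contribution. The examples in
\cite{BL} all have $n\ne0$ in $k$ and are not affected.
\end{sit}

\end{document}
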